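\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\per}{per}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oP}{\overline{P}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Periodic algebras and socle equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two self-injective algebras are socle equivalent if their quotients by their socles are isomorphic. We prove that, over a perfect field of characteristic $p>0$, any algebra socle equivalent to a periodic algebra is periodic, and that this fails over every imperfect field. We first use the structure of stable tubes to join the two algebras by a family parametrized by the affine line. We then follow the twist of the bimodule resolution along this family and show that it remains unipotent. This last result holds in every characteristic. For indecomposable algebras of infinite type over an algebraically closed field, it also shows that the two periods differ by a power of $p$.
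\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional algebra $A$ is {\it periodic} if $\Omega^n_{A^e}(A) \cong A$ for some $n \geq 1$, where $\Omega_{A^e}$ denotes the syzygy of bimodules. The least such $n$ is the period $\per(A)$. Periodic algebras are self-injective, and periodicity is invariant under derived equivalence; see the survey of Erdmann and Skowro\'nski \cite{ES1}. Structure theorems for self-injective algebras, however, often determine an algebra only up to {\it socle equivalence}. Here self-injective algebras $A$ and $B$ without simple blocks are socle equivalent if $A/\soc A \cong B/\soc B$. Such algebras need not be derived equivalent, or even stably equivalent, and so one has to ask whether the periodicity of $A$ implies that of $B$.

As far as we know, this problem has only been treated one family at a time. Dugas \cite{Dug} proved that the nonstandard self-injective algebras of finite type, which are socle equivalent to standard ones, are periodic. His proof uses a smash product to show that a certain automorphism has finite order. Bia\l kowski, Erdmann and Skowro\'nski \cite{BES} dealt with the nonstandard algebras of polynomial growth, and Erdmann and Skowro\'nski \cite{ES2} with the socle deformations of weighted surface algebras. All of these arguments depend on explicit presentations by quivers and relations.

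By a theorem of Green, Snashall and Solberg \cite{GSS}, if the simple $B$-modules are periodic, then some syzygy of the bimodule $B$ is a twisted bimodule ${}_1B_\sigma$. The difficulty is to show that $\sigma$ has finite order modulo inner automorphisms. The periodicity conjecture predicted that this is automatic (see \cite{CDIM}), but Enomoto \cite{Eno} has disproved it over every algebraically closed field containing a unit of infinite order. His example comes from a periodic algebra by changing two coefficients in its relations. Thus a small deformation can destroy periodicity even though the simple modules stay periodic.

In this article we solve the problem in positive characteristic. We show that periodicity is invariant under socle equivalence over a field of characteristic $p>0$ if and only if the field is perfect (Theorem \ref{main}). No assumption is made on the representation type or on the Nakayama automorphisms. The main step (Theorem \ref{unipotent}) is valid over any algebraically closed field: if $A$ is indecomposable of infinite type and $\Omega^n_{A^e}(A) \cong A$ with $n$ even, then $\Omega^n_{B^e}(B) \cong {}_1B_\sigma$ for a {\it unipotent} automorphism $\sigma$. In characteristic $p$ it follows that $\per(B)/\per(A)$ is an integral power of $p$. In characteristic zero it follows that $B$ either has the same period as $A$ or is not periodic. We do not decide whether the second alternative occurs.

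\section{Preliminaries}

Until Section 5 the field $k$ is algebraically closed, of any characteristic. Modules are finite-dimensional right modules unless we say otherwise, paths are composed from left to right, and $D = \Hom_k(-,k)$. For an automorphism $\beta$, we write $M_\beta$ for the module $M$ with the action $m \cdot x = m\beta(x)$, and similarly ${}_1B_\beta$ for the twisted bimodule. We use Auslander-Reiten theory as presented in \cite{ARS}, together with the following result \cite[Theorem 1.4]{GSS}. If $B$ is basic and indecomposable and $\Omega^n S \cong S$ for every simple $B$-module $S$, then $\Omega^n_{B^e}(B) \cong {}_1B_\sigma$ for an automorphism $\sigma$, which can be chosen to fix a given complete set of primitive orthogonal idempotents.

In Sections 2--4, $A$ is a basic, indecomposable, periodic algebra {\it of infinite representation type}, and $\Lambda = A/\soc A$. Let $P_i = e_iA$ be the indecomposable projective modules, with tops $S_i$, and define the permutation $\pi$ by $\soc P_i \cong S_{\pi i}$. We put
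$$R_i = \rad P_i, \qquad \oP_i = P_i/\soc P_i, \qquad H_i = R_i/\soc P_i,$$
and call $H_i$ the {\it heart} of $P_i$. The indecomposable $\Lambda$-modules are the indecomposable nonprojective $A$-modules. Over $\Lambda$, the module $\oP_i$ is the projective cover of $S_i$, and $R_i$ is the injective hull of $S_{\pi i}$. The only almost split sequences of $A$-modules with a projective summand in the middle are
\begin{equation}\label{ar}
0 \rightarrow R_i \longrightarrow H_i \oplus P_i \longrightarrow \oP_i \rightarrow 0.
\end{equation}

The Auslander-Reiten translate $\tau$ is the composite of $\Omega^2$ and the Nakayama functor. Hence $S_i$, $R_i = \Omega S_i$ and $\oP_i = \Omega^{-1}S_{\pi i}$ are $\tau$-periodic. Since $A$ has infinite type, its stable Auslander-Reiten quiver has no finite component. By \cite{HPR}, an infinite stable component containing a $\tau$-periodic module is a tube $\mathbb{ZA}_\infty/\langle \tau^d \rangle$. The {\it quasi-length} of a module in a tube is the number of its row, the mouth being row $1$, and it is preserved by $\Omega$ and $\tau$. Thus $S_i$, $R_i$ and $\oP_i$ have a common quasi-length $q(i) = q(\pi i)$. By (\ref{ar}) we can write
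$$H_i = U_i \oplus V_i,$$
where $V_i$ is indecomposable of quasi-length $q(i)+1$, while $U_i$ is zero if $q(i)=1$ and is indecomposable of quasi-length $q(i)-1$ otherwise. In particular $H_i \neq 0$, and so $\soc A \subseteq \rad^2 A$.

We now parametrize the algebras socle equivalent to $A$, regarding them as usual as extensions of $\Lambda$. Fix a presentation of $A$ as a quotient of the path algebra of its quiver $Q$. Then $\Lambda = kQ/I$ with $I \subseteq \m^2$, where $\m$ is the arrow ideal. The map $e_i\m/e_i\m I \rightarrow H_i$ is a projective cover over $\Lambda$ with kernel $e_iI/e_i\m I$, and therefore
$$\Ext^1_\Lambda(H_i,S_{\pi i}) = D\big(e_i (I/(\m I + I\m)) e_{\pi i}\big).$$
Given a family $c = (c_i)$ of nonzero elements of these spaces, let $I_c$ be the ideal of all $x \in I$ with $c_i(e_ixe_{\pi i})=0$ for every $i$, and put $A_c = kQ/I_c$. The extension corresponding to $c_i$ has middle term $\rad(e_iA_c)$. We have $A = A_{c^0}$ for some $c^0$.

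For $\gamma = (\gamma_i) \in \prod_i \Aut_\Lambda(H_i)$, let $c_i^\gamma = \gamma_i^*c_i^0$ be the pullback of $c_i^0$, and write $A_\gamma$ for $A_{c^\gamma}$. Then $\rad(e_iA_\gamma) \cong R_i$, so $e_iA_\gamma$ has simple socle $S_{\pi i}$. Thus $A_\gamma$ embeds in $DA_\gamma$ as a right module, and so it is self-injective. Clearly $A_\gamma/\soc A_\gamma = \Lambda$. Multiplying the $\gamma_i$ by nonzero scalars does not change $A_\gamma$.

\begin{lemma}\label{param}
Every algebra $B$ socle equivalent to $A$ is isomorphic to some $A_c$ with socle $I/I_c$. Whenever $A_c$ is self-injective with socle $I/I_c$, we have $c = c^\gamma$ for some $\gamma$.
\end{lemma}

\noindent{\it Proof.} Identify $B/\soc B$ with $\Lambda$, and lift the idempotents and arrows to $B$. Since each $H_i$ is nonzero, $\soc B \subseteq \rad^2 B$. We obtain $B = kQ/I_B$ with $I/I_B = \soc B$, and in particular $\m I + I\m \subseteq I_B$. The module $\rad(e_iB)$ is an indecomposable injective $\Lambda$-module, so it is isomorphic to some $R_l$. Factoring out socles gives $H_i \cong H_l$, and hence $V_i \cong V_l$. In its tube, $V_i$ has exactly one immediate successor of smaller quasi-length, namely $\oP_i$. Hence $l=i$ and $\soc(e_iB) \cong S_{\pi i}$. It follows that $I_B = I_c$ for some $c$.

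For the last claim, take $B = A_c$ and choose an isomorphism $\rad(e_iB) \rightarrow R_i$, scaled so that it is the identity on $S_{\pi i}$. It induces an automorphism $\gamma_i$ of $H_i$ with $c_i = \gamma_i^*c_i^0$. $\Box$

\begin{lemma}\label{tau}
For an indecomposable $\Lambda$-module $M$, the Auslander-Reiten translates of $M$ over $A$ and over $A_\gamma$ are isomorphic $\Lambda$-modules.
\end{lemma}

\noindent{\it Proof.} If $M = \oP_i$, both translates are $R_i$ by (\ref{ar}). Otherwise both almost split sequences ending in $M$ consist of $\Lambda$-modules, so both are almost split over $\Lambda$. $\Box$

\section{Decomposable hearts}

We call $\gamma$ {\it unipotent} if $\gamma_i \in 1 + \rad \End_\Lambda(H_i)$ for all $i$. The goal of this section is to show that only unipotent $\gamma$ need to be considered. This is clear if all hearts are indecomposable. In general, we must construct automorphisms of $\Lambda$ that rescale $U_i$ relative to $V_i$. We do so by showing that $U_i$ behaves like a branch of a Brauer tree. Lemmas \ref{U} and \ref{V} are in the spirit of Kawata's work \cite{Kaw} on simple modules that do not lie at the end of their components.

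We label the vertices of the universal cover $\mathbb{ZA}_\infty$ of a tube by integer intervals $[x,y]$, with arrows $[x,y] \rightarrow [x,y+1]$ and $[x,y] \rightarrow [x+1,y]$. We use the same symbols for the corresponding modules, and set $[x,x-1]=0$. Thus $[x,y]$ has quasi-length $y-x+1$ and $\tau[x,y]=[x-1,y-1]$. Suppose that $x<x' \leq y+1$ and $y<y'$. Pasting together the almost split sequences that start in the rectangle $\{[u,v] \mid x \leq u<x',\ y \leq v<y'\}$ gives, as usual, an exact sequence
\begin{equation}\label{rect}
0 \rightarrow [x,y] \longrightarrow [x,y'] \oplus [x',y] \oplus P \longrightarrow [x',y'] \rightarrow 0.
\end{equation}
Here $P$ has one summand $P_j$ for each occurrence of a module $R_j$ in the rectangle. Up to sign, the maps between the four corners are composites of irreducible maps along sectional paths, and the irreducible maps on any one of these paths may be prescribed. Taking $x'=y+1$ yields a triangle
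\begin{equation}\label{tri}
[x,y] \longrightarrow [x,y'] \longrightarrow [y+1,y'] \longrightarrow \Omega^{-1}[x,y]
\end{equation}
in the stable category. Its terms are indecomposable, so a composite along a nontrivial sectional path is neither zero nor invertible in the stable category.

\begin{lemma}\label{epi}
Suppose that $S=[u,v]$ is simple and that $x \leq u \leq y \leq v$. Then there is an epimorphism $[x,y] \rightarrow S$ with kernel isomorphic to $[x,u-1] \oplus \Omega[y+1,v]$.
\end{lemma}

\noindent{\it Proof.} Sectional composites $f : [x,v] \rightarrow S$ and $g : [u,y] \rightarrow S$ are nonzero, and hence onto. A submodule of a module without projective summands has no projective summands. So (\ref{tri}) gives $\ker f \cong [x,u-1]$ and $\ker g \cong \Omega[y+1,v]$. This proves the claim if $x=u$ or $y=v$. Otherwise take $f$ and $g$ from (\ref{rect}) with $[x',y']=[u,v]$. Then $[x,y]$ is stably isomorphic, and hence isomorphic, to the pullback of $f$ and $g$. The pullback maps onto $S$ with kernel $\ker f \oplus \ker g$. $\Box$\\

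Now fix a vertex $i$ with $r = q(i) \geq 2$, and choose the labels so that $\oP_i=[1,r]$ and $U_i=[1,r-1]$.

\begin{lemma}\label{U}
The module $U_i$ is uniserial. There are integers $r=a_0>a_1>\cdots>a_m=1$ such that its composition factors, from the top, are $S_{j_s}=[a_s,a_{s-1}-1]$ for $1 \leq s \leq m$.
\end{lemma}

\noindent{\it Proof.} Suppose that, for some $t \geq 0$, the first $t$ radical layers of $U_i$ are simple modules of the stated form, and that $\rad^t U_i \cong [1,b]$ with $b=a_t-1$. If $b=0$ we are done. Otherwise consider the rectangle of all $[x,y]$ with $1 \leq x \leq b \leq y<r$.

We claim that it contains no $R_j$. Suppose that $R_j=[x,y]$, so that $\oP_j=[x+1,y+1]$. If $y+1=r$, a sectional path gives a stable morphism $\oP_i \rightarrow \oP_j$ that is neither zero nor invertible. This is impossible, because $\Omega\oP_i$ and $\Omega\oP_j$ are simple. If $y+1<r$, then $x+1 \leq a_s \leq y+1 \leq a_{s-1}-1$ for some $1 \leq s \leq t$. By Lemma \ref{epi}, $j=j_s$ and
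$$H_j \cong [x+1,a_s-1] \oplus \Omega[y+2,a_{s-1}-1].$$
Since $y-x+1 = q(j) = a_{s-1}-a_s$, these two summands are both zero or have equal quasi-length. This contradicts $H_j=U_j \oplus V_j$, and the claim follows.

By (\ref{rect}), $[b+1,r]$ is therefore a nonzero quotient of $[1,r]=\oP_i$, and so it has top $S_i$. Let $S$ be simple and put $h(Z)=\dim_k \Hom_A(Z,S)$. For an almost split sequence $0 \rightarrow X \rightarrow Y \rightarrow Z \rightarrow 0$, the number $h(X)-h(Y)+h(Z)$ is $1$ if $X \cong S$ and $0$ otherwise. Summing over the rectangle, we see that $S$ occurs in it exactly
$$h([1,b])-h([1,r])+h([b+1,r]) = h([1,b])$$
times. Hence the top of $[1,b]$ is the direct sum of the simple modules in the rectangle. If $y>b$, then by Lemma \ref{epi} the module $[x,y]$ maps onto some $S_{j_s}$ with nonzero kernel, so it is not simple. By the same lemma, at most one of the modules $[x,b]$ is simple. Thus $[1,b]$ has a simple top $[a_{t+1},b]$, and its radical is $[1,a_{t+1}-1]$, again by Lemma \ref{epi}. This completes the induction. $\Box$

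\begin{lemma}\label{V}
For $1 \leq s \leq m$, the module $V_{j_s}$ is uniserial. Its composition factors, from the top, correspond to the vertices
$$j_{s+1},\ \ldots,\ j_m,\ \pi i,\ \pi j_1,\ \ldots,\ \pi j_{s-1}.$$
\end{lemma}

\noindent{\it Proof.} For any vertex $l$, let $X_l=\oP_l/U_l$, and let $Y_l$ be the kernel of the projection $R_l \rightarrow U_l$. Then $\rad X_l \cong V_l \cong Y_l/\soc Y_l$ and $\soc Y_l \cong S_{\pi l}$. If $\oP_l$ has the label $[x,y]$ in its tube, then (\ref{tri}) shows that $X_l$ has the label $[y,y]$ and $Y_l$ has the label $[x-1,x-1]$. In the tube of $\oP_i$ this gives $X_i \cong [r,r]$. Since $\oP_{j_s}=\tau^{-1}\Omega S_{j_s}=\Omega[a_s+1,a_{s-1}]$, it also gives
$$X_{j_s} \cong \Omega[a_{s-1},a_{s-1}], \qquad Y_{j_s} \cong \Omega[a_s,a_s].$$
Consequently $X_{j_1} \cong \Omega X_i$, and $X_{j_{s+1}} \cong Y_{j_s}$ for $s<m$.

A module with simple socle is uniserial if its quotient by the socle is uniserial. Now $\Omega X_i$ is the preimage of $U_i$ in $P_i$, so it is uniserial with factors $j_1,\ldots,j_m,\pi i$. This proves the case $s=1$. If the claim holds for $s<m$, then $Y_{j_s}$ is uniserial, with the factors of $V_{j_s}$ followed by $\pi j_s$. Its radical is $V_{j_{s+1}}$, which proves the claim for $s+1$. $\Box$\\

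Put $\Sigma_i=\{j_1,\ldots,j_m\}$, and put $\Sigma_l=\emptyset$ if $q(l)=1$. By Lemma \ref{U}, $q(j)<q(i)$ for all $j \in \Sigma_i$. Hence $S_{\pi i}$ is the unique composition factor of $V_{j_s}$ of maximal quasi-length, and exactly $s-1$ factors lie below it. So {\it the vertex $j_s$ determines both $i$ and $s$}. In particular, $j_1,\ldots,j_m$ are distinct and the sets $\Sigma_l$ are pairwise disjoint. Since $\pi$ is induced by a Nakayama automorphism of $A$, the sequence attached to $\pi^{-1}i$ is $\pi^{-1}j_1,\ldots,\pi^{-1}j_m$.

\begin{lemma}\label{grading}
There is an arrow $\alpha : i \rightarrow j_1$ with the following properties.
\begin{enumerate}
\item As elements of $\Lambda$, the arrow $\alpha$ lies in $U_i$, and all other arrows starting at $i$ lie in $V_i$.
\item Every path that contains $\alpha$ and does not end in $\Sigma_i$ belongs to $I$.
\item The ideal $I$ is homogeneous for the grading in which $\alpha$ has degree $1$ and all other arrows have degree $0$.
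\end{enumerate}
\end{lemma}

\noindent{\it Proof.} The left module $\Lambda e_{j_s}$ is dual to $R_{\pi^{-1}j_s}$, so its radical is dual to $H_{\pi^{-1}j_s}$. Thus $\rad(\Lambda e_{j_s})=L_s \oplus L_s'$, where $L_s$ is uniserial with factors
$$j_{s-1},\ \ldots,\ j_1,\ i,\ \pi^{-1}j_m,\ \ldots,\ \pi^{-1}j_{s+1}$$
from the top, and $L_s'$ is zero or uniserial with the elements of $\Sigma_{\pi^{-1}j_s}$ as factors. By the preceding remarks, these vertices and $j_s$ are pairwise distinct. Hence $\dim_k e_l\Lambda e_{j_s} \leq 1$ for all $l$. Writing $j_0=i$, we also see that the arrows ending at $j_s$ are one arrow $\alpha_s : j_{s-1} \rightarrow j_s$ and at most one arrow starting in $\Sigma_{\pi^{-1}j_s}$. Let $\alpha=\alpha_1$. It is the only arrow from $i$ to a vertex of $\Sigma_i$.

Let $\varepsilon=\sum_{j \in \Sigma_i}e_j$. The bound on dimensions gives $U_i=H_i\varepsilon$ and $V_i=H_i(1-\varepsilon)$. This proves (1), and (2) follows because $\alpha\Lambda \subseteq U_i$. Since $i \notin \Sigma_i$, a path outside $I$ contains $\alpha$ at most once.

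For (3) it now suffices to show that if $w$ and $w'$ are parallel paths outside $I$, and $w$ contains $\alpha$, then so does $w'$. These paths end at some $j_s$, and they are proportional in $\Lambda$. They lie in the submodule $\Lambda e_i\Lambda e_{j_s}$ of $L_s$, so they do not start at any of $j_1,\ldots,j_s$. By the bound on dimensions, each nontrivial terminal segment of $w'$ lies in $L_s$ or in $L_s'$. It must lie in $L_s$, since $w'$ is a left multiple of it. Thus every vertex on $w'$ belongs to $\{i\} \cup \Sigma_i \cup \Sigma_{\pi^{-1}i}$, and this set is disjoint from every $\Sigma_{\pi^{-1}j_t}$. Reading $w'$ backwards from $j_s$, we therefore meet the arrows $\alpha_s,\alpha_{s-1},\ldots,\alpha_1$ in turn. $\Box$

\begin{propos}\label{reduce}
Every algebra socle equivalent to $A$ is isomorphic to $A_\gamma$ for some unipotent $\gamma$.
\end{propos}

\noindent{\it Proof.} By Lemma \ref{param}, we may start with $A_c$, where $c=c^\gamma$ and $\gamma$ is arbitrary. If $q(i) \geq 2$, then $U_i \not\cong V_i$, so $\End_\Lambda(H_i)$ modulo its radical is $k \times k$. Let $(u_i,v_i)$ be the class of $\gamma_i$. As the $\gamma_l$ may be rescaled, it is enough to arrange that $u_i=v_i$ for all such $i$.

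Fix $i$ with $q(i) \geq 2$, and let $t \in k^*$. Let $\phi$ be the automorphism of $kQ$ that multiplies the arrow $\alpha$ of Lemma \ref{grading} by $t$ and fixes the vertices and the other arrows. It preserves $I$, and so it induces an isomorphism $A_{c\phi} \cong A_c$. By Lemma \ref{param}, $c\phi=c^\delta$ for some $\delta$.

Let $l$ be a vertex with $q(l) \geq q(i)$, so that $\pi l \notin \Sigma_i$. By Lemma \ref{grading}(2), a path $w\alpha w'$ from $l$ to $\pi l$ with $w$ nontrivial belongs to $\m I$. On $e_l\m e_{\pi l}$, the map $\phi$ therefore agrees modulo $\m I$ with the map $\psi$ that multiplies paths beginning with $\alpha$ by $t$ and fixes all other paths. If $l \neq i$, this gives $c_l\phi=c_l$. By Lemma \ref{grading}(1), the right module endomorphism $\psi$ of $e_i\m$ lifts the automorphism $\eta=t1_{U_i} \oplus 1_{V_i}$ of $H_i$. Hence $c_i\phi=\eta^*c_i$.

We may thus take $\delta_i=\gamma_i\eta$, and $\delta_l=\gamma_l$ for all $l \neq i$ with $q(l) \geq q(i)$. The choice $t=v_i/u_i$ makes the two scalars at $i$ equal. We now treat the vertices in order of decreasing $q(i)$, so that no step disturbs an earlier one. $\Box$

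\section{Nakayama automorphisms and twisted bimodules}

Throughout this section $\gamma$ is unipotent. By Lemma \ref{tau}, the difference between the syzygies over $A$ and over $A_\gamma$ is governed by the Nakayama automorphisms, so we begin by comparing these.

Choose a linear form $\lambda$ on $A_\gamma$ that vanishes on $e_iA_\gamma e_j$ for $j \neq \pi i$ and restricts to $c_i^\gamma$ on $\soc(e_iA_\gamma)$. The form $\lambda(xy)$ is nondegenerate, and the equation $\lambda(xy)=\lambda(y\nu_\gamma(x))$ defines a Nakayama automorphism $\nu_\gamma$ with $\nu_\gamma(e_i)=e_{\pi i}$. The Nakayama functor of $A_\gamma$ sends $M$ to $M_{\nu_\gamma}$. We write $\nu$ for the automorphism obtained when $\gamma=1$, and we keep the same names for the induced automorphisms of $\Lambda$.

Let $W=\m/\m^2$ and $W_{ij}=e_iWe_j$. An automorphism $\beta$ of $A_\gamma$ or of $\Lambda$ induces a linear automorphism $\bar\beta$ of $W$. We put
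$$E_{ij}=DW_{ij}=\stHom_A(R_i,S_j),$$
and identify this space with $\Ext^1(S_i,S_j)$, computed over $\Lambda$ or over any $A_\gamma$.

\begin{lemma}\label{nakayama}
There is a finite filtration of $W$ that is preserved by $\bar\nu$ and $\bar\nu_\gamma$, and on whose factors these two maps agree. Consequently, for each $N \geq 1$, the automorphism $\nu^N\nu_\gamma^{-N}$ of $\Lambda$ fixes the $e_i$ and acts unipotently on $W$.
\end{lemma}

\noindent{\it Proof.} The ring $\End_\Lambda(H_i)$ acts on the top of $H_i$, and hence on $W_{ij}$ and on its dual $E_{ij}$. There is also an action of $\End_\Lambda(H_l)$ on $E_{i,\pi l}$, through the isomorphism
\begin{equation}\label{socle}
(\soc H_l)e_i=\stHom_A(S_i,\oP_l) \stackrel{\Omega}{\longrightarrow} \stHom_A(R_i,S_{\pi l})=E_{i,\pi l}.
\end{equation}
Explicitly, (\ref{socle}) sends $z$ to the form $y \mapsto c_l^0(zy)$.

Let $\mathcal{C}$ be the additive closure, in the stable category of $A$, of the modules $S_i$, $R_i$, $H_i$ and $\Omega H_i$ for all $i$. It has finitely many indecomposable objects, so its radical $\mathfrak{r}$ is nilpotent. We filter $E_{ij}=\mathfrak{r}(R_i,S_j)$ by the subspaces $F^d=\mathfrak{r}^d(R_i,S_j)$ for $d \geq 1$. Twisting by $\nu$ preserves $\mathcal{C}$, so this filtration of $DW$ is stable under the transpose of $\bar\nu$.

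We claim that radical endomorphisms of the hearts send $F^d$ into $F^{d+1}$ under both actions. The projection $\rho : R_i \rightarrow H_i$ is left almost split in the stable category. So any $\varphi \in F^dE_{ij}$ can be written as $\varphi'\rho$ with $\varphi' \in \mathfrak{r}^{d-1}$, and $\eta \in \rad\End_\Lambda(H_i)$ sends it to $\varphi'\eta\rho \in F^{d+1}$. Similarly, if $\iota : H_l \rightarrow \oP_l$ is the inclusion, then $\Omega\iota : \Omega H_l \rightarrow S_{\pi l}$ is right almost split in the stable category. So any $\varphi \in F^dE_{i,\pi l}$ can be written as $(\Omega\iota)\varphi''$ with $\varphi'' \in \mathfrak{r}^{d-1}$, and $\eta \in \rad\End_\Lambda(H_l)$ sends it to $(\Omega\iota)(\Omega\eta)\varphi'' \in F^{d+1}$. This proves the claim. We give $W$ the dual filtration.

Now let $x \in W_{ij}$, $z \in (\soc H_j)e_{\pi i}$ and $y \in W_{\pi i,\pi j}$, and choose representatives in $kQ$. The left and right socles of $\Lambda$ coincide, because the left and right annihilators of $\rad^2A$ in the self-injective algebra $A$ coincide. Hence $xz$ and $zy$ lie in $I$, and they are well defined modulo $\m I+I\m$. By the definition of the pullback,
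$$c_i^\gamma(xz)=c_i^0(\gamma_i(x)z), \qquad c_j^\gamma(zy)=c_j^0(\gamma_j(z)y).$$
The equations defining $\nu_\gamma$ and $\nu$ now give
$$c_j^0\big(\gamma_j(z)\bar\nu_\gamma(x)\big)=c_j^\gamma\big(z\bar\nu_\gamma(x)\big)=c_i^\gamma(xz)=c_i^0\big(\gamma_i(x)z\big)=c_j^0\big(z\bar\nu(\gamma_i(x))\big).$$
In other words, $\gamma_j^\dagger\bar\nu_\gamma=\bar\nu\gamma_i$ on $W_{ij}$, where $\gamma_j^\dagger$ is the transpose of the action of $\gamma_j$ through (\ref{socle}). By the claim, $\gamma_i$ and $\gamma_j^\dagger$ preserve the filtration and act as the identity on its factors. The lemma follows. $\Box$\\

Fix an even integer $n=2N \geq 2$ with $\Omega^n_{A^e}(A) \cong A$. We write $\Omega_\gamma$ for the syzygy functor over $A_\gamma$.

\begin{lemma}\label{single}
We have $\Omega_\gamma^nS_i \cong S_i$ for all $i$, and $\Omega^n_{A_\gamma^e}(A_\gamma) \cong {}_1(A_\gamma)_\sigma$ for an automorphism $\sigma$ that fixes the $e_i$. Moreover, $\bar\sigma$ has only one eigenvalue on each nonzero $W_{ij}$.
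\end{lemma}

\noindent{\it Proof.} Let $M$ be an indecomposable $\Lambda$-module. Computing $\tau^NM$ over both algebras, we obtain $(\Omega_\gamma^nM)_{\nu_\gamma^N} \cong M_{\nu^N}$ from Lemma \ref{tau}. Thus
$$\Omega_\gamma^nM \cong M_\theta, \qquad \mbox{where } \theta=\nu^N\nu_\gamma^{-N} \in \Aut(\Lambda).$$
In particular $\Omega_\gamma^nS_i \cong S_i$. The theorem of Green, Snashall and Solberg provides $\sigma$, and then $M_\sigma \cong \Omega_\gamma^nM \cong M_\theta$.

For $0 \neq \varphi \in E_{ij}$, let $M(\varphi)$ be the middle term of the corresponding extension of $S_i$ by $S_j$. This two-dimensional module determines $\varphi$ up to a scalar, and $M(\varphi)_\beta \cong M(\varphi\bar\beta)$ for every automorphism $\beta$ fixing the idempotents. Hence $\varphi\bar\sigma$ and $\varphi\bar\theta$ are proportional for every $\varphi \in E_{ij}$. It follows that $\bar\sigma$ is a scalar multiple of $\bar\theta$ on $W_{ij}$. By Lemma \ref{nakayama}, $\bar\theta$ is unipotent. $\Box$\\

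It remains to identify these eigenvalues. For this we describe $\bar\sigma$ in terms of right modules. After choosing isomorphisms $\Omega_\gamma^nS_i \cong S_i$, taking $n$th syzygies of short exact sequences defines linear automorphisms $\omega_{ij}$ of the spaces $E_{ij}$. Changing the isomorphisms multiplies $\omega_{ij}$ by $d_i/d_j$, for scalars $d_i \in k^*$. We can compute these syzygies by tensoring with the minimal bimodule resolution of $A_\gamma$. This shows that, for one choice of the isomorphisms,
\begin{equation}\label{omega}
\omega_{ij}(\varphi)=\varphi\bar\sigma \qquad \mbox{for all } \varphi \in E_{ij}.
\end{equation}

\begin{therm}\label{unipotent}
Let $A$ be a basic, indecomposable algebra of infinite representation type over an algebraically closed field, and suppose that $\Omega^n_{A^e}(A) \cong A$ for an even integer $n \geq 2$. If $B$ is socle equivalent to $A$, then $\Omega^n_{B^e}(B) \cong {}_1B_\sigma$ for a unipotent automorphism $\sigma$ of $B$.
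\end{therm}

\noindent{\it Proof.} By Proposition \ref{reduce}, we may assume that $B=A_\gamma$ with $\gamma$ unipotent. Then $\gamma(t)=1+t(\gamma-1)$ is unipotent for every $t \in k$, and $c^{\gamma(t)}=c^0+t(c^\gamma-c^0)$. For an indeterminate $T$, the map $c^0+T(c^\gamma-c^0) : I[T] \rightarrow k[T]^{Q_0}$ is onto, since all of its specializations are. Let $\mathcal{A}$ be the quotient of $kQ[T]$ by its kernel. This algebra is free of finite rank over $k[T]$, and it specializes to $A_{\gamma(t)}$ at $T=t$. The image $\mathcal{J}$ of $\m[T]$ is a nilpotent ideal, with $\mathcal{A}/\mathcal{J}=k[T]^{Q_0}$ and $\mathcal{J}/\mathcal{J}^2=W[T]$.

We first resolve the $\mathcal{A}$-modules $S_i[T]$. By Lemma \ref{tau}, the modules $\Omega_{\gamma(t)}^{2l}S_i$ and $\Omega_{\gamma(t)}^{2l+1}S_i$ are twists of $\tau^lS_i$ and $\tau^lR_i$ by automorphisms. Hence the dimensions of their tops do not depend on $t$. Suppose that an $\mathcal{A}$-module $L$ is free of finite rank over $k[T]$ and specializes to $\Omega_{\gamma(t)}^dS_i$ for every $t$. Then $L/L\mathcal{J}$ has fibres of constant dimension, so it is free over $k[T]$. Lifting a basis of each $(L/L\mathcal{J})e_j$ gives an epimorphism from a projective $\mathcal{A}$-module onto $L$, which specializes to a projective cover for every $t$. It splits over $k[T]$, so its kernel is free over $k[T]$ and specializes to $\Omega_{\gamma(t)}^{d+1}S_i$. By induction, $S_i[T]$ has a projective resolution that specializes to the minimal resolution of $S_i$ for every $t$.

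By Lemma \ref{single}, the $n$th kernel of this resolution is free of rank one over $k[T]$ and is concentrated at the vertex $i$. The nilpotent ideal $\mathcal{J}$ acts on it as zero, so we may fix an isomorphism of this kernel with $S_i[T]$. The specializations of these isomorphisms define the automorphisms $\omega_{ij}(t)$ of $E_{ij}$ for all the algebras $A_{\gamma(t)}$. Since $\Omega^n_{A^e}(A) \cong A$, equation (\ref{omega}) allows us to rescale the isomorphisms so that $\omega_{ij}(0)=1$ for all $i$ and $j$.

For $\varphi \in E_{ij}$, apply the horseshoe lemma to $0 \rightarrow S_j[T] \rightarrow M(\varphi)[T] \rightarrow S_i[T] \rightarrow 0$. In degree $n$ we obtain another extension of $S_i[T]$ by $S_j[T]$. The action of $\mathcal{J}/\mathcal{J}^2$ on its middle term is given by an element of $E_{ij}[T]$, whose value at $t$ is $\omega_{ij}(t)(\varphi)$. Thus the matrix entries of $\omega_{ij}(t)$ are polynomials in $t$.

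The determinant of $\omega_{ij}(t)$ is a polynomial without zeros in $k$, so it is constant. By Lemma \ref{single} and (\ref{omega}), $\omega_{ij}(t)$ has a single eigenvalue when $E_{ij} \neq 0$, and the determinant leaves only finitely many possibilities for it. The coefficients of the characteristic polynomial of $\omega_{ij}(t)$ are therefore polynomials in $t$ taking finitely many values, so they are constant too. Hence $\omega_{ij}(1)$ is unipotent.

Finally, let $\sigma$ be the automorphism of $B$ given by Lemma \ref{single}. By (\ref{omega}), there are scalars $d_i \in k^*$ such that $(d_i/d_j)\bar\sigma$ is unipotent on each $W_{ij}$. Composing $\sigma$ with conjugation by $\sum_i d_ie_i$ does not change the isomorphism class of ${}_1B_\sigma$, and it makes $\bar\sigma$ unipotent on $W$. Now $\sigma$ is the identity on $B/\rad B$, and each $\rad^dB/\rad^{d+1}B$ is a quotient of $W^{\otimes d}$. So $\sigma$ is unipotent on $B$. $\Box$

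\section{Periodicity in positive characteristic}

We now drop the standing assumptions on $k$ and $A$. For algebras of finite type we rely on the theorem of Dugas \cite[Theorems 5.1 and 6.1]{Dug}: over an algebraically closed field, every indecomposable, nonsimple, self-injective algebra of finite representation type is periodic.

\begin{therm}\label{main}
The following are equivalent for a field $k$ of characteristic $p>0$.
\begin{enumerate}
\item The field $k$ is perfect.
\item Every self-injective $k$-algebra that is socle equivalent to a periodic $k$-algebra is periodic.
\end{enumerate}
\end{therm}

\noindent{\it Proof.} Assume (1), and let $B$ be socle equivalent to a periodic algebra $A$. As $k$ is perfect, radicals, socles and minimal bimodule resolutions commute with extension of scalars to the algebraic closure. By the Noether-Deuring theorem, we may therefore assume that $k$ is algebraically closed. An algebra is periodic if and only if all of its blocks are, and the blocks of $B$ of finite type are periodic by Dugas' theorem.

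An indecomposable self-injective algebra with an indecomposable projective module of length two is a Nakayama algebra. Hence the socle of a block of infinite type lies in the square of its radical, and the quotient by this socle is again indecomposable. It follows that each block of $B$ of infinite type is socle equivalent to a block of $A$ of infinite type. Passing to the basic algebras of these blocks, we are in the situation of Theorem \ref{unipotent}. Thus $\Omega^n_{B^e}(B) \cong {}_1B_\sigma$ with $\sigma$ unipotent. If $p^d \geq \dim_kB$, then $\sigma^{p^d}-1=(\sigma-1)^{p^d}=0$, and so
\begin{equation}\label{period}
\Omega^{np^d}_{B^e}(B) \cong {}_1B_{\sigma^{p^d}}=B.
\end{equation}

Conversely, suppose that $a \in k$ is not a $p$th power. Let $f=T^p-a$, let $K$ be the field $k[T]/(f)$, and put
$$A=k[T]/(f^2), \qquad B=K[X]/(X^2).$$
Both algebras are self-injective, and both have socle quotient $K$. The algebra $A$ is periodic. Indeed, $A^e=k[T,T']/(f(T)^2,f(T')^2)$ is local, and the minimal resolution of $A$ over $A^e$ is given by multiplying alternately by $T-T'$ and by $(f(T)^2-f(T')^2)/(T-T')$. On the other hand, $B \otimes_k \bar k \cong \bar k[Y,X]/(Y^p,X^2)$, and the $d$th Betti number of its simple module is $d+1$. Over a periodic algebra the Betti numbers of a simple module are bounded, also after extension of scalars. Hence $B$ is not periodic. $\Box$

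\begin{coro}\label{periods}
Let $A$ and $B$ be socle equivalent indecomposable algebras of infinite representation type over an algebraically closed field $k$, and assume that $A$ is periodic.
\begin{enumerate}
\item If $k$ has characteristic $p>0$, then $\per(B)=p^d\per(A)$ for some $d \in \mathbb{Z}$.
\item If $k$ has characteristic zero and $B$ is periodic, then $\per(B)=\per(A)$.
\end{enumerate}
\end{coro}

\noindent{\it Proof.} We may assume that both algebras are basic. Let $n$ be the least even multiple of $\per(A)$. Outside characteristic $2$ we have $n=\per(A)$, because the graded-commutative Hochschild cohomology ring of $A$ has a non-nilpotent element of degree $\per(A)$ (see \cite{GSS, CDIM}). In characteristic $p$, it follows from (\ref{period}) that $\per(B)$ divides $\per(A)$ times a power of $p$. Exchanging $A$ and $B$ gives (1).

In case (2), the automorphism $\sigma$ of Theorem \ref{unipotent} defines a unipotent element of finite order in the linear algebraic group $\Out(B)$. In characteristic zero such an element is trivial. Thus $\per(B)$ divides $\per(A)$, and equality follows by symmetry. $\Box$\\

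The period can change under socle equivalence, at least in finite type. In characteristic $2$, the standard algebra of type $(\mathbb{D}_6,1/3,1)$ has period $3$, while the nonstandard one has period $6$ \cite[Section 6]{Dug}.

Theorem \ref{main} also applies to many wild algebras, for which no list of socle deformations is available. Let $C$ be a fractionally Calabi-Yau algebra of finite global dimension over a perfect field. Let $G$ be an admissible group of automorphisms of its repetitive category $\widehat{C}$ that contains a positive power of the Nakayama automorphism. Chan, Darp\"o, Iyama and Marczinzik \cite[Theorem 1.3]{CDIM} show that the orbit algebra $\widehat{C}/G$ is periodic. We obtain the following extension of their result.

\begin{coro}
With $C$ and $G$ as above, assume that the field has positive characteristic. Then every self-injective algebra socle equivalent to $\widehat{C}/G$ is periodic. In particular, this holds for the algebras socle equivalent to the trivial extension of $C$.
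\end{coro}

In characteristic zero, Theorem \ref{unipotent} shows that $B$ is periodic whenever $\Out(B)$ has no nontrivial unipotent elements. It also shows that a socle deformation of a periodic algebra cannot have a twist that is semisimple of infinite order in $\Out(B)$. We do not know whether the unipotent automorphism $\sigma$ is always inner in this case.

\end{document}
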